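\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand*{\div}{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Smooth imploding solutions for 3D compressible Euler\\ without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} proved that the 3D isentropic compressible Euler equations have a smooth self-similar imploding solution for every adiabatic exponent $\gamma>1$. Their proof combines several barriers whose validity is checked by interval arithmetic. We give a short, self-contained proof of the same theorem, with the same localization of the similarity exponent, in which every step is done by hand. Outside the sonic point one rational barrier suffices, and its validity reduces to the concavity of a quadratic polynomial. Inside, smoothness follows from the sign change of a single coefficient. All $\gamma>1$ are treated at once.
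\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the isentropic compressible Euler equations in three dimensions,
\begin{equation}\label{eq:Euler}
\begin{split}
\p_t(\rho u)+\div(\rho u\otimes u)+\tfrac1\gamma\nabla\rho^\gamma&=0\,,\\
\p_t\rho+\div(\rho u)&=0\,,
\end{split}
\end{equation}
for a gas with density $\rho$, velocity $u$ and adiabatic exponent $\gamma>1$. Our aim is an elementary construction, for each $\gamma$, of a smooth self-similar solution whose density and velocity become infinite in finite time.

\subsection{Background}

\subsubsection{Shock wave singularities}

Smooth solutions of \eqref{eq:Euler} can break down in finite time, as shown by Lax \cite{Lax} in one dimension and by Sideris \cite{Sideris} in three. The best understood mechanism is the formation of a shock, in which derivatives blow up while $\rho$ and $u$ stay bounded. An account of that theory can be found in \cite[Section 1.1]{BCG}.

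\subsubsection{Imploding solutions}

In an implosion the unknowns themselves are unbounded. The classical examples of Guderley \cite{Guderley} contain a converging shock. The first smooth examples are due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. They exist for those $\gamma\neq\frac53$ that satisfy a non-vanishing condition, which can be tested numerically. Biasi \cite{Biasi} computed such profiles. Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} then obtained a smooth profile for every $\gamma>1$. Their proof is computer-assisted, and they estimate the computations in their paper at 3000 to 4000 CPU hours.

Two later works are close to ours in method. Shao, Wei and Zhang \cite{SWZ} solved the analogous problem for the isothermal relativistic Euler equations without numerical computation. Shao, Wang, Wei and Zhang \cite{SWWZ} found infinitely many profiles for \eqref{eq:Euler} with $\gamma=\frac53$, using a computer at one step. In other directions, Jenssen \cite{Jenssen} constructed continuous implosions, and Chen, Shkoller and Vicol \cite{CSV} constructed smooth non-isentropic ones. For smooth solutions of \eqref{eq:Euler} and all $\gamma>1$, we know of no earlier proof other than that of \cite{BCG}.

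We use the notation of \cite{BCG} to set up the problem. Put $\alpha=\frac{\gamma-1}2$ and $\sigma=\frac1\alpha\rho^\alpha$. For radial flows with radial variable $R$, the system \eqref{eq:Euler} reads
\begin{equation}\label{eq:radial}
\p_tu+u\p_Ru+\alpha\sigma\p_R\sigma=0\quad\mbox{and}\quad
\p_t\sigma+u\p_R\sigma+\alpha\sigma\left(\p_Ru+\tfrac{2u}R\right)=0\,.
\end{equation}
Given an exponent $r>1$, we look for solutions
\begin{equation}\label{eq:ansatz}
u=\frac{R}{r(T-t)}\,U(\xi)\,,\qquad \sigma=\frac{\alpha^{-1/2}R}{r(T-t)}\,S(\xi)\,,\qquad \xi=\log\zeta\,,\qquad \zeta=\frac{R}{(T-t)^{1/r}}\,.
\end{equation}
With a dot denoting $\p_\xi$, the equations \eqref{eq:radial} become
\[
(1+U)\dot U+S\dot S+U(r+U)+S^2=0\,,\qquad (1+U)\dot S+\alpha S\dot U+(r+U+3\alpha U)S=0\,.
\]
The determinant of this system is $D=(1+U)^2-\alpha S^2$, and solving for the derivatives gives
\begin{equation}\label{eq:DS}
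\begin{split}
D\dot U&=N_U:=-U(1+U)(r+U)+(r-1+3\alpha U)S^2\,,\\
D\dot S&=N_S:=S\left(\alpha S^2-(1+U)(r+U)+\alpha U(r-3-2U)\right).
\end{split}
\end{equation}
The center $\zeta=0$ corresponds to the point at infinity $P_0$, where $U=-\frac{r-1}{3\alpha}$ and $S=+\infty$. Spatial infinity corresponds to $P_\infty=(0,0)$. A trajectory joining them has to cross $D=0$, and a smooth one can do so only where $N_U=N_S=0$. We consider the exponents
\begin{equation}\label{eq:rstar}
1<r<r^\ast(\gamma)=\begin{cases}1+\frac{2\alpha}{(1+\sqrt\alpha)^2}&1<\gamma<\frac53\,,\\[3pt] \frac{1+3\alpha}{1+\sqrt3\alpha}&\gamma\geq\frac53\,.\end{cases}
\end{equation}
Among the zeros of $(N_U,N_S)$ on the sonic line $1+U=\sqrt\alpha S$, let $P_s$ be the one with the largest $S$. We show in Lemma \ref{lemma:k} that $P_s$ is a node of the field $(N_U,N_S)$, and that the ratio $k(r)>1$ of its eigenvalues increases from $1$ to $\infty$ on the interval \eqref{eq:rstar}. As in \cite{BCG}, define $r_j(\gamma)$ by $k(r_j)=j$.

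\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.1]{BCG}}]\label{th:main}
For every $\gamma>1$ there is an exponent $r\in(r_3(\gamma),r_4(\gamma))$ for which \eqref{eq:DS} has a real analytic solution on $\R$ with $S>0$ that tends to $P_0$ as $\xi\to-\infty$, passes through $P_s$, and tends to $P_\infty$ as $\xi\to+\infty$. Through \eqref{eq:ansatz} it defines a radial self-similar solution of \eqref{eq:Euler} that is smooth on $\R^3$ for $t<T$ and implodes at the origin at time $T$.
\end{theorem}

\begin{remark}
The paper \cite{BCG} has two further theorems for the single exponent $\gamma=\frac75$. They concern profiles with large $k$ and blow-up for the Navier--Stokes equations. We do not reprove those.
\end{remark}

\subsection{Strategy of the proof}

We work in coordinates $(x,y)$ in which $P_s=(0,1)$. Here $x$ is an affine function of $U$ and $y$ is a multiple of $S^2$. For $3<k<4$ there is an analytic integral curve
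\[
y=\Phi(x)=1+x+bx^2+y_3x^3+y_4x^4+\dots
\]
through $P_s$. The coefficient $y_3$ has a pole at $k=3$, and $y_4$ has a pole at $k=4$.

To the right of $P_s$, the trajectory coming from $P_0$ has the form $\Phi(x)+Cx^k+o(x^k)$. This trajectory stays bounded at a fixed $x>0$ as $k$ varies, so $C$ has to compensate for both poles. It therefore runs from $-\infty$ to $+\infty$, and where it vanishes the trajectory is analytic.

To the left of $P_s$, we compare $\Phi$ with its Pad\'e approximant
\[
B(x)=1+x+\frac{bx^2}{1-\beta x}\,,\qquad\beta=\frac{y_3}b\,.
\]
The direction in which the flow crosses the graph of $B$ is the sign of a concave quadratic. It is enough to know this sign at $x=0$ and at the zero of $B$, and at the latter point it is evident. The two sides together need only two inequalities between Taylor coefficients, which are proved in Lemma \ref{lemma:signs}.

Several ideas are taken from earlier work. The use of poles at consecutive resonances goes back to \cite{MRRS}, and Kristiansen and Szmolyan \cite{KS} study this mechanism in general. The window $3<k<4$ and the use of an exterior barrier with third order contact come from \cite{BCG}. Trapping regions joining $P_0$ to $P_s$ appear in both \cite{MRRS} and \cite{BCG}. The expansion with a term $Cx^k$ is the classical description of a node. Up to a scale factor, the variables \eqref{eq:change} extend to all $\gamma$ those used in \cite{SWWZ} for $\gamma=\frac53$, and an equation quadratic in the unknown is also the basis of \cite{SWZ}. What we add is the barrier $B$ with its concavity argument, the use of $C$ in place of the local interior barriers of \cite{BCG}, and a normalization in which the required inequalities hold uniformly in $\gamma$ for simple reasons.

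\subsection{Organization of paper}

Section \ref{sec:expansions} introduces the coordinates and the local solutions at $P_s$ and $P_0$. Section \ref{sec:left} connects $P_s$ to $P_\infty$, and Section \ref{sec:right} connects $P_0$ to $P_s$. The pieces are assembled in Section \ref{sec:proof}. Appendix \ref{sec:aux} contains a classical existence lemma and the bounds on the coefficients of the equation. No result of the papers cited above is used in the proofs.

\section{Expansion around $P_s$ and $P_0$}\label{sec:expansions}

Throughout the paper $\gamma>1$ is fixed.

\subsection{First order expansion}

To avoid radicals, we parametrize the problem by the position of $P_s$ instead of by $r$. For $0<a<a^\ast:=\min\{\alpha^{-1/2},(\sqrt3\alpha)^{-1}\}$, set
\begin{equation}\label{eq:parameters}
\delta=\frac{2\alpha a}{1+\alpha a}\,,\qquad c=\alpha a^2\,,\qquad r=1+\frac{\delta}{1+a}\,.
\end{equation}
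Then $\alpha a(2-\delta)=\delta$ and $c(2-\delta)=a\delta$. The condition $a<a^\ast$ says exactly that $c<1$ and $\delta<\sqrt3-1$. Define $\tau$, $y$ and $v$ by
\begin{equation}\label{eq:change}
U=-\frac{a(1-\tau)}{1+a}\,,\qquad \alpha S^2=\frac{y}{(1+a)^2}\,,\qquad v=1+a\tau\,.
\end{equation}
Since $1+U=\frac v{1+a}$ and $r+U=\frac{v+\delta}{1+a}$, the system \eqref{eq:DS} for $S>0$ is equivalent to
\begin{equation}\label{eq:tau}
(v^2-y)\dot\tau=(1-\tau)v(v+\delta)-(1+\delta-3\tau)y\,,\qquad (v^2-y)\dot y=2y(y-F)\,,
\end{equation}
where
\[
F=v(v+\delta)-\alpha a(1-\tau)(2v-\delta)=1+F_1\tau+F_2\tau^2\,,\qquad F_1=2a+\delta(1-c)\,,\qquad F_2=a^2+2c\,.
\]
On the sonic curve $y=v^2$, the right-hand sides have the common factor $\Pi=\tau(2v-\delta-a\delta)$:
\begin{equation}\label{eq:sonic}
(1-\tau)v(v+\delta)-(1+\delta-3\tau)v^2=v\,\Pi\quad\mbox{and}\quad v^2-F=-\alpha a\,\Pi\,.
\end{equation}

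\begin{lemma}\label{lemma:k}
The map $a\mapsto r$ is an increasing bijection from $(0,a^\ast)$ to $(1,r^\ast)$, and $P_s$ is the point $(\tau,y)=(0,1)$. At this point, the Jacobian of the right-hand sides of \eqref{eq:tau} has eigenvalues $0<\lambda<2<\mu$ with
\begin{equation}\label{eq:tracedet}
\lambda+\mu=4-\delta+a(2+\delta)\,,\qquad \lambda\mu=2(2-2\delta-\delta^2)(1-c)\,.
\end{equation}
An eigenvector for $\lambda$ is $(1,m)$, where
\begin{equation}\label{eq:m}
m=\frac{2F_1}{2-\lambda}=\frac{\mu-2}{1+\delta}>0\,.
\end{equation}
The ratio $k=\mu/\lambda$ increases strictly from $1$ to $\infty$ as $a$ runs through $(0,a^\ast)$.
\end{lemma}

\begin{proof}
The function $r-1=2\alpha/(1+\alpha+\alpha a+a^{-1})$ increases for $a<\alpha^{-1/2}$, and its value at $a^\ast$ is $r^\ast-1$. We have $\Pi=\tau\big((2-\delta)(1-c)+2a\tau\big)$, so $\tau=0$ is the larger root of $\Pi$. By \eqref{eq:sonic} it corresponds to $P_s$. The Jacobian there is
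\[
J=\begin{pmatrix}2-\delta+a(2+\delta)&-(1+\delta)\\-2F_1&2\end{pmatrix}.
\]
Using $a\delta=c(2-\delta)$, we obtain \eqref{eq:tracedet}. Since $\det(J-2)<0<\det J$, the eigenvalues satisfy $0<\lambda<2<\mu$. The two rows of the eigenvector equation give \eqref{eq:m}.

The right-hand sides of \eqref{eq:tau} represent the field $(1+a)^2(N_U,N_S)$ in the new coordinates, so $\mu/\lambda$ is the ratio $k$ of the introduction. By \eqref{eq:tracedet},
\[
k+2+\frac1k=\frac{(4-\delta)^2}{2(2-2\delta-\delta^2)}\cdot\left(1+\frac{a(2+\delta)}{4-\delta}\right)^2\cdot\frac1{1-c}\,.
\]
Both $\delta$ and $c$ increase with $a$, and so does each of the three factors. For the first factor this follows from $\frac2{4-\delta}<1<\frac{2+2\delta}{2-2\delta-\delta^2}$. The product tends to $4$ as $a\to0$ and to $\infty$ as $a\to a^\ast$.
\end{proof}

Let $a_j$ be the value of $a$ at which $k=j$. \emph{From now on $a\in[a_3,a_4]$.} We normalize the slope of the eigenvector by setting
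\begin{equation}\label{eq:constants}
x=m\tau\,,\qquad \kappa=\mu-2\,,\qquad d=\mu-2\lambda\,,\qquad A=\frac am\,,\qquad f=\frac{F_2}{m^2}\,,\qquad\omega=\frac{a(2+\delta-a)}m\,.
\end{equation}
By \eqref{eq:tracedet} and \eqref{eq:m}, the system \eqref{eq:tau} takes its final form
\begin{equation}\label{eq:ODE}
(v^2-y)\dot x=G(x,y):=Q(x)-(\kappa-3x)y\,,\qquad (v^2-y)\dot y=2y\big(y-F(x)\big)\,,
\end{equation}
where
\begin{equation}\label{eq:QF}
\begin{gathered}
v=1+Ax\,,\qquad F=1+\left(1-\tfrac\lambda2\right)x+fx^2\,,\\
Q=(m-x)v(v+\delta)=\kappa+(\lambda+\mu-5)x-\omega x^2-A^2x^3\,.
\end{gathered}
\end{equation}
In these coordinates $P_0=(\frac\kappa3,+\infty)$, $P_s=(0,1)$ and $P_\infty=(m,0)$. Lemma \ref{lemma:bounds} deduces the following bounds from $3\leq k\leq4$:
\begin{gather}
\tfrac7{10}<\lambda<\tfrac65\,,\qquad\lambda+\mu<5\,,\qquad\lambda\leq d<2\,,\qquad \tfrac1{10}<\kappa<3\,,\label{eq:bounds1}\\
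0<A<\tfrac13\,,\qquad A^2<f\leq\tfrac1{12}(2-\lambda)^2<\tfrac17\,,\qquad 2f\leq\omega\leq1-\tfrac\lambda2\,.\label{eq:bounds2}
\end{gather}

\subsection{Taylor expansion around $P_s$}

A prime denotes $\p_x$. For a function $\psi(x)$, let
\[
E[\psi]=G(x,\psi)\,\psi'-2\psi(\psi-F)\,.
\]
At any point where a solution of \eqref{eq:ODE} meets the graph of $\psi$, we have
\begin{equation}\label{eq:crossing}
(v^2-y)\,\p_\xi\big(y-\psi(x)\big)=-E[\psi]\,.
\end{equation}
Thus $E[\psi]=0$ describes integral curves, and a sign for $E[\psi]$ makes $\psi$ a barrier.

Let $\psi=1+x+\psi_2x^2+\psi_3x^3+\psi_4x^4+\dots$ be analytic, and write $g=3-\omega-\kappa\psi_2$. From \eqref{eq:QF},
\begin{align*}
G(x,\psi)&=\lambda x+gx^2+(3\psi_2-A^2-\kappa\psi_3)x^3+(3\psi_3-\kappa\psi_4)x^4+O(x^5)\,,\\
\psi-F&=\tfrac\lambda2x+(\psi_2-f)x^2+\psi_3x^3+\psi_4x^4+O(x^5)\,.
\end{align*}
Multiplying out, we find
\begin{equation}\label{eq:expansion}
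E[\psi]=d(b-\psi_2)x^2+\big(E_3-(\mu-3\lambda)\psi_3\big)x^3+\big(E_4-(\mu-4\lambda)\psi_4\big)x^4+O(x^5)\,,
\end{equation}
where
\begin{equation}\label{eq:E34}
\begin{split}
b&=(3-\lambda-\omega+2f)/d\,,\\
E_3&=(2g+1-\lambda)\psi_2+2f-A^2\,,\\
E_4&=(3g-2\kappa\psi_2+1-\lambda)\psi_3+4\psi_2^2+2(f-A^2)\psi_2\,.
\end{split}
\end{equation}
The displayed terms of \eqref{eq:expansion} vanish for $(\psi_2,\psi_3,\psi_4)=(b,y_3,y_4)$, where successively
\begin{equation}\label{eq:y34}
y_3=\frac{E_3}{\lambda(k-3)}\quad\mbox{and}\quad y_4=\frac{E_4}{\lambda(k-4)}\,.
\end{equation}
Unless another $\psi$ is specified, $g$, $E_3$ and $E_4$ denote the values for this choice. Thus $b$ and $E_3$ are continuous in $a$ on $[a_3,a_4]$, while $y_3$ and $E_4$ are continuous on $(a_3,a_4]$. Eliminating $\omega$ between the definitions of $g$ and $b$ gives
\begin{equation}\label{eq:g}
g=\lambda-2f+2(1-\lambda)b\,.
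\end{equation}
Moreover, \eqref{eq:bounds1} and \eqref{eq:bounds2} give
\begin{equation}\label{eq:b}
2-\tfrac\lambda2\leq db\leq3-\lambda\,,\quad\mbox{and hence}\quad b>1-\tfrac\lambda4>\tfrac7{10}\,.
\end{equation}

\begin{proposition}\label{prop:analytic}
For $a\in(a_3,a_4)$, the equation $E[\Phi]=0$ has an analytic solution $\Phi=1+x+bx^2+y_3x^3+y_4x^4+\dots$ near $x=0$. Its graph carries an analytic solution of \eqref{eq:ODE} which passes through $P_s$ at $\xi=0$ with $\dot x(0)<0$.
\end{proposition}

\begin{proof}
Write $\Phi=1+x+xs$. Then $G(x,\Phi)/x$ and $(\Phi-F)/x$ are polynomials in $(x,s)$, equal to $\lambda-\kappa s$ and $\frac\lambda2+s$ at $x=0$. The equation therefore takes the form $xs'=\Psi(x,s)$, with $\Psi$ analytic near the origin and
\[
\Psi(0,s)=\frac{\lambda+2s}{\lambda-\kappa s}-1-s=(k-1)s+O(s^2)\,.
\]
As $k$ is not an integer, Lemma \ref{lemma:BB} provides $\Phi$, and \eqref{eq:expansion} determines its first coefficients. On its graph, \eqref{eq:ODE} reduces to the scalar equation
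\[
\dot x=\frac{G(x,\Phi)}{v^2-\Phi}=-\frac{\lambda}{1-2A}+O(x)\,,
\]
whose right-hand side is analytic and negative near $x=0$.
\end{proof}

The next lemma contains the two inequalities on which the proof rests.

\begin{lemma}\label{lemma:signs}
For $a\in[a_3,a_4]$ we have
\begin{equation}\label{eq:sign3}
E_3>\tfrac32(\mu-3\lambda)b^2\,.
\end{equation}
For $a\in(a_3,a_4]$, the number $\beta=y_3/b$ satisfies $\beta>\frac32b$ and
\begin{equation}\label{eq:sign4}
E_4+(4\lambda-\mu)b\beta^2>0\,.
\end{equation}
In particular, $y_3\to+\infty$ as $a\to a_3^+$, and $y_4\to-\infty$ as $a\to a_4^-$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, together with $2f>A^2$ and $\mu-3\lambda=d-\lambda$,
\[
\frac{E_3}b-\frac32(\mu-3\lambda)b\geq1+\lambda-4f-\frac b2(3d+5\lambda-8)\,.
\]
Since $5\lambda-8<0$ and $d<2$, we have $3d+5\lambda-8\leq3d+\frac d2(5\lambda-8)=\frac d2(5\lambda-2)$. By \eqref{eq:bounds2} and \eqref{eq:b}, the right-hand side above is therefore at least
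\[
1+\lambda-\frac{(2-\lambda)^2}3-\frac{(5\lambda-2)(3-\lambda)}4=\frac{11\lambda^2-23\lambda+14}{12}\,.
\]
This is positive because $23^2<4\cdot11\cdot14$, which proves \eqref{eq:sign3}.

Now let $a>a_3$. Then $E_3=(\mu-3\lambda)b\beta$, so $\beta>\frac32b$ and $(4\lambda-\mu)b\beta^2=\lambda b\beta^2-\beta E_3$. Inserting \eqref{eq:E34}, we get
\begin{equation}\label{eq:quadratic}
E_4+(4\lambda-\mu)b\beta^2=b\left(\lambda\beta^2-K\beta+4b+2(f-A^2)\right),\qquad K=2\kappa b-g+\frac{2f-A^2}b\,.
\end{equation}
Since $\lambda\beta^2+4b\geq4\beta\sqrt{\lambda b}$ and $f>A^2$, it suffices to show that $K<4b$ and $K<4\lambda$. By \eqref{eq:g} and $b>\frac7{10}$,
\[
K=2(\lambda+\mu-3)b-\lambda+\eta\,,\qquad\eta=2f+\frac{2f-A^2}b<\frac{34}7f\,.
\]
From $f<\frac17$ we get $\eta<\frac{34}{49}<\frac7{10}<\lambda$. As $\lambda+\mu<5$, this gives $K<4b$. To prove $K<4\lambda$, write $\lambda+\mu-3=d+3(\lambda-1)$.

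\textbf{Case $\lambda\leq1$.} Since $d<2$, we have $3(\lambda-1)\leq\frac32(\lambda-1)d$. Hence
\[
K<(3\lambda-1)db\leq(3\lambda-1)(3-\lambda)=4\lambda-3(1-\lambda)^2\leq4\lambda\,.
\]

\textbf{Case $\lambda\geq1$.} Since $d\geq\lambda$, we have $3(\lambda-1)\leq3(1-\frac1\lambda)d$. Also $f\leq\frac1{12}$, so that $\eta<\frac12$. Hence
\[
K-4\lambda<2\left(4-\frac3\lambda\right)(3-\lambda)-5\lambda+\frac12=\frac{61}2-13\lambda-\frac{18}\lambda\leq\frac{61}2-2\sqrt{234}<0\,,
\]
because $61^2=3721<3744=16\cdot234$. This proves \eqref{eq:sign4}.

Finally, \eqref{eq:sign3} gives $E_3>0$ at $a_3$, and \eqref{eq:sign4} gives $E_4>0$ at $a_4$. The two limits follow from \eqref{eq:y34}.
\end{proof}

\subsection{Taylor expansion around $P_0$}

\begin{proposition}\label{prop:P0}
For $a\in[a_3,a_4]$, the system \eqref{eq:ODE} has a trajectory, depending continuously on $a$, that tends to $P_0$ as $\xi\to-\infty$. It satisfies $x<\frac\kappa3$ and $G>0$ for all sufficiently negative $\xi$. Along it, $U$ and $\zeta S$ are analytic functions of $\zeta^2$ near $\zeta=0$, and $\zeta S$ is positive there.
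\end{proposition}

\begin{proof}
In terms of $z=1/y$, the system \eqref{eq:ODE} reads
\[
\dot x=\frac{\kappa-3x-Qz}{1-v^2z}\,,\qquad\dot z=\frac{2z(1-Fz)}{1-v^2z}\,,\qquad\mbox{so that}\qquad z\frac{dx}{dz}=\frac{\kappa-3x-Qz}{2(1-Fz)}\,.
\]
Lemma \ref{lemma:BB}, with $s=x-\frac\kappa3$ and $\nu=-\frac32$, gives an analytic solution that is continuous in $a$. It has the form
\[
x=\tfrac\kappa3-\tfrac15Q_0z+O(z^2)\,,\qquad Q_0=Q(\tfrac\kappa3)\,.
\]
Here $Q_0>0$, because $0<\frac\kappa3=\frac{1+\delta}3m<m$. For small $z>0$ we thus have $x<\frac\kappa3$ and $G=\frac25Q_0+O(z)>0$.

On this curve $\dot z=2z(1+O(z))$ with an analytic right-hand side. Separating variables gives $\zeta^2=z\exp(h(z))$ with $h$ analytic. By the inverse function theorem, $z/\zeta^2$ is a positive analytic function of $\zeta^2$ near $0$. The claims about $U$ and $\zeta S$ now follow from \eqref{eq:change}.
\end{proof}

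\section{Left of $P_s$}\label{sec:left}

Here we follow the analytic solution for $\xi>0$, outside the backward acoustic cone of the singularity. It leaves $P_s$ towards $x<0$.

\begin{proposition}\label{prop:left}
For every $a\in(a_3,a_4)$, the solution of Proposition \ref{prop:analytic} extends to all $\xi>0$ with $0<y<v^2$, and it tends to $P_\infty$ as $\xi\to+\infty$.
\end{proposition}

We will trap the solution under the graph of
\begin{equation}\label{eq:B}
B(x)=1+x+\frac{bx^2}{1-\beta x}=1+x+bx^2+y_3x^3+b\beta^2x^4+O(x^5)\,.
\end{equation}
Put $\theta=1-b/\beta$. Lemma \ref{lemma:signs} gives $\beta>0$ and $\theta>\frac13$. For $x\leq0$,
\[
B'(x)=\theta+\frac{b}{\beta(1-\beta x)^2}>\frac13\,.
\]
Therefore $B$ has exactly one negative zero $x_\ast$, and $x_\ast>-3$. Since $A<\frac13$, we have $v>0$ for $x\geq x_\ast$. In that range $Q$ has the sign of $m-x$.

\begin{lemma}\label{lemma:barrier}
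We have $E[B]>0$ on $[x_\ast,0)$. Moreover, $\Phi(x)<B(x)$ for small $x<0$.
\end{lemma}

\begin{proof}
The rational function $E[B]$ has no finite pole other than $1/\beta$, where its order is at most three. As $|x|\to\infty$ we have $B=\theta x+O(1)$ and $B'=\theta+O(x^{-2})$, so
\[
E[B]=QB'+2BF+O(x^2)=\theta(2f-A^2)x^3+O(x^2)\,.
\]
Hence $(1-\beta x)^3E[B]$ is a polynomial of degree six with negative leading coefficient. By \eqref{eq:expansion} and \eqref{eq:B} it is divisible by $x^4$. Thus
\[
(1-\beta x)^3E[B]=x^4q(x)\,,
\]
where $q$ is a concave quadratic. By \eqref{eq:expansion} and \eqref{eq:sign4}, $q(0)=E_4+(4\lambda-\mu)b\beta^2>0$. At $x_\ast$ we have $E[B]=Q(x_\ast)B'(x_\ast)>0$, so $q(x_\ast)>0$ as well. By concavity, $q>0$ on $[x_\ast,0]$.

For the second claim, \eqref{eq:y34} gives $q(0)=(4\lambda-\mu)(b\beta^2-y_4)$. As $k<4$, it follows that $y_4<b\beta^2$. Now compare the expansions of $\Phi$ and $B$.
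\end{proof}

We use the barrier only up to the first point where the field is vertical. The function $G(x,B(x))=\lambda x+O(x^2)$ is negative for small $x<0$, and it equals $Q(x_\ast)>0$ at $x_\ast$. Let $x_1$ be its largest zero in $(x_\ast,0)$.

\begin{lemma}\label{lemma:position}
On $[x_1,0)$ we have $B<F$ and $B<v^2$.
\end{lemma}

\begin{proof}
On this interval $G(x,B)\leq0$, while $B$, $B'$ and $E[B]$ are positive. Hence $2B(B-F)=G(x,B)B'-E[B]<0$, which is the first inequality.

Next, $v^2-B=(2A-1)x+O(x^2)$ is positive for small $x<0$. Suppose that $B=v^2$ at some point of $[x_1,0)$. There $v^2<F$, so \eqref{eq:sonic} gives $\Pi>0$ and then $G(x,B)=mv\Pi>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:left}]
The cubic $Q$ has negative leading coefficient, so we can fix $X>m$ with $G(X,y)<0$ for $0\leq y\leq1$. Consider the bounded region
\[
\Omega=\big\{x_1<x<X\,,\ \ 0<y<B(\min\{x,0\})\big\}\,.
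\]
By Lemma \ref{lemma:barrier}, the solution lies in $\Omega$ for small $\xi>0$. For $x>0$ both $F$ and $v^2$ exceed $1$. Together with Lemma \ref{lemma:position}, this shows that
\begin{equation}\label{eq:inside}
y<F\quad\mbox{and}\quad y<v^2\qquad\mbox{on }\overline\Omega\setminus\{P_s\}\,.
\end{equation}
So \eqref{eq:ODE} is regular on this set, and $y$ decreases while the solution is in $\Omega$. In particular the solution stays away from the top side $y=1$, which contains $P_s$. It cannot reach the rest of $\p\Omega$ either:
\begin{itemize}
\item On the graph of $B$ over $[x_1,0)$ we have $\p_\xi(y-B(x))<0$, by \eqref{eq:crossing} and Lemma \ref{lemma:barrier}.
\item For $x=x_1$ and $y<B(x_1)$ we have $G=(\kappa-3x_1)(B(x_1)-y)>0$, so $\dot x>0$.
\item For $x=X$ we have $\dot x<0$.
\item The line $y=0$ is invariant.
\end{itemize}
Thus, from any small positive $\xi$ on, the solution remains in a compact subset of $\overline\Omega\setminus\{P_s\}$. It therefore exists for all $\xi>0$. By \eqref{eq:inside}, $\dot y/y$ is bounded above by a negative constant on that compact set, so $y\to0$. Consequently $\dot x=Q(x)/v^2+o(1)$. Since $Q$ has the sign of $m-x$ on $[x_1,X]$, it follows that $x\to m$.
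\end{proof}

\section{Right of $P_s$}\label{sec:right}

We turn to $\xi<0$, the interior of the acoustic cone, where $x>0$. This is where the exponent is selected.

\begin{proposition}\label{prop:right}
There is an $a\in(a_3,a_4)$ for which the trajectory of Proposition \ref{prop:P0} contains the graph of $\Phi$ over some interval $(0,\eps)$.
\end{proposition}

We first show that this trajectory reaches $P_s$, with bounds that are uniform up to the two resonances.

\begin{lemma}\label{lemma:graph}
For $a\in[a_3,a_4]$, the trajectory of Proposition \ref{prop:P0} continues as a graph $y=\varphi(x)$ over $0<x<\frac\kappa3$, on which $G>0$ and $y>v^2$. For fixed $x$, the value $\varphi(x)$ is continuous in $a$. There is a constant $M$, independent of $a$, such that
\begin{equation}\label{eq:apriori}
1+x<\varphi(x)<1+x+Mx^2\qquad\mbox{for }0<x\leq\tfrac1{40}\,.
\end{equation}
\end{lemma}

\begin{proof}
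For $0<x<\frac\kappa3<1$ we have $fx<\frac\lambda2$ and $2A+A^2x<1$. Hence $F<1+x$ and $v^2<1+x$ there. By Proposition \ref{prop:P0}, the trajectory starts in the region
\[
\Omega'=\big\{0<x<\tfrac\kappa3\,,\ \ y>1+x\,,\ \ G(x,y)>0\big\}\,,
\]
in which $\dot x<0$ and $\dot y<0$. At all points of $\overline{\Omega'}$ with $0<x<\frac\kappa3$, the system is regular and $\dot y<0$. On both boundary curves the field points into $\Omega'$:
\begin{itemize}
\item On $y=1+x$ we have $\p_\xi(y-1-x)>0$ by \eqref{eq:crossing}, because $E[1+x]=dbx^2+(2f-A^2)x^3>0$.
\item On $G=0$ we have $\dot x=0$, and so $\p_\xi G=-(\kappa-3x)\dot y>0$.
\end{itemize}
The trajectory is monotone, so it has a limit at the end of its stay in $\Omega'$. A limit with $x>0$ would be an equilibrium or an exit point, and we have excluded both. Hence $x$ decreases to $0$. This gives the graph $\varphi$ and the lower bound in \eqref{eq:apriori}. Since $G>0$, the equation $E[\varphi]=0$ is a regular ODE along the graph, and continuity in $a$ follows from Proposition \ref{prop:P0}.

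For the upper bound, take $\psi=1+x+Mx^2$ with $M\geq1$. Then $E[\psi]$ is a polynomial of degree four, and \eqref{eq:expansion} with $\psi_2=M$ and $\psi_3=\psi_4=0$ gives
\[
E[\psi]=d(b-M)x^2+\big((4x-2\kappa)M^2+O(M)\big)x^3\,,
\]
uniformly in $a$ and $0<x\leq\frac1{40}$. In this range $4x-2\kappa<-\frac1{10}$. So for $M$ large, independently of $a$, we have $E[\psi]<0$ on $(0,\frac1{40}]$ and $\varphi(\frac1{40})<\psi(\frac1{40})$. If $\varphi-\psi$ vanished in $(0,\frac1{40})$, its derivative at the largest zero would be nonpositive. But at any zero, $G(x,\varphi)(\varphi-\psi)'=-E[\psi]>0$.
\end{proof}

By \eqref{eq:apriori}, $G(x,\varphi)=\lambda x+O(x^2)$ uniformly in $a$. Fix $x_0\in(0,\frac1{40}]$, independent of $a$, such that $G(x,\varphi)\geq\frac12\lambda x$ on $(0,x_0]$. For any $\psi$, subtracting $E[\psi]$ from $E[\varphi]=0$ gives the identity
\[
G(x,\varphi)(\varphi-\psi)'=\big(2(\varphi+\psi-F)+(\kappa-3x)\psi'\big)(\varphi-\psi)-E[\psi]\,.
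\]
Suppose that $\psi=1+x+O(x^2)$ is analytic. Then the coefficient of $\varphi-\psi$ is $\mu+O(x)$. After division by $G(x,\varphi)$ it becomes $\frac kx+h(x)$, with $h$ bounded. Setting $I_\psi(x)=\exp(-\int_0^xh)$, we obtain
\begin{equation}\label{eq:linear}
\Big(x^{-k}I_\psi\,(\varphi-\psi)\Big)'=-\frac{x^{-k}I_\psi\,E[\psi]}{G(x,\varphi)}\,,\qquad I_\psi=1+O(x)\,.
\end{equation}
We apply this first to the Taylor polynomials $\Phi_2=1+x+bx^2$ and $\Phi_3=\Phi_2+y_3x^3$.

\begin{lemma}\label{lemma:C}
For $a\in(a_3,a_4)$, the limit
\[
C(a)=\lim_{x\to0^+}x^{-k}\big(\varphi(x)-\Phi_3(x)\big)
\]
exists and is continuous in $a$. It tends to $-\infty$ as $a\to a_3^+$ and to $+\infty$ as $a\to a_4^-$.
\end{lemma}

\begin{proof}
For $j\in\{3,4\}$ and $0<x\leq x_0$, let
\[
H_j(x)=x^{-k}I_{\Phi_{j-1}}\,(\varphi-\Phi_{j-1})-y_jx^{j-k}\,.
\]
By \eqref{eq:expansion}, $E[\Phi_{j-1}]=E_jx^j+O(x^{j+1})$. So by \eqref{eq:linear}, the first term of $H_j$ has derivative $-\lambda^{-1}E_jx^{j-1-k}+O(x^{j-k})$. By \eqref{eq:y34}, the derivative of $y_jx^{j-k}$ is exactly $-\lambda^{-1}E_jx^{j-1-k}$. Hence $|H_j'|\leq L_jx^{j-k}$ for some constant $L_j$.

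This constant, like the one in $I_{\Phi_{j-1}}=1+O(x)$, is uniform in $a$ as long as the coefficients of $\Phi_{j-1}$ stay bounded. For $j=3$ this covers all of $(a_3,a_4)$. For $j=4$ it covers $[a',a_4)$ for every $a'>a_3$. Since $j-k>-1$, the limit $H_j(0^+)$ exists and
\begin{equation}\label{eq:H}
|H_j(x)-H_j(0^+)|\leq\frac{L_j\,x^{j+1-k}}{j+1-k}\,.
\end{equation}
Taking $j=4$, we see that
\[
x^{-k}(\varphi-\Phi_3)=I_{\Phi_3}^{-1}\big(H_4+y_4x^{4-k}\big)\longrightarrow H_4(0^+)
\]
as $x\to0^+$, locally uniformly in $a\in(a_3,a_4)$. So $C=H_4(0^+)$ exists and is continuous. We also have $H_3(0^+)=C$, because
\[
H_3=x^{-k}I_{\Phi_2}(\varphi-\Phi_3)+y_3x^{3-k}(I_{\Phi_2}-1)
\]
and the last term is $O(x^{4-k})$ for fixed $a$.

Finally, evaluate \eqref{eq:H} at $x=x_0$. The first term of $H_j(x_0)$ stays bounded as $a\to a_j$, so
\[
C(a)=-y_jx_0^{j-k}+O(1)\qquad\mbox{as }a\to a_j\,,\quad j=3,4\,.
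\]
The two limits now follow from the last assertion of Lemma \ref{lemma:signs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:right}]
By Lemma \ref{lemma:C} and the intermediate value theorem, $C(a)=0$ for some $a\in(a_3,a_4)$. As $\Phi-\Phi_3=O(x^4)$ and $k<4$, this means that $\varphi-\Phi=o(x^k)$. Apply \eqref{eq:linear} with $\psi=\Phi$. Since $E[\Phi]=0$, the function $x^{-k}I_\Phi(\varphi-\Phi)$ is constant for small $x>0$. It tends to zero as $x\to0^+$, so $\varphi=\Phi$ there.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Take $a$ from Proposition \ref{prop:right}. By Lemma \ref{lemma:k}, the exponent $r$ in \eqref{eq:parameters} lies in $(r_3,r_4)$. Consider the analytic solution of Proposition \ref{prop:analytic}, which passes through $P_s$ at $\xi=0$.

For small $\xi<0$ it lies on the graph of $\varphi$. By uniqueness, it agrees there with a translate in $\xi$ of the solution of Proposition \ref{prop:P0}. It therefore extends to all $\xi<0$ with $y>v^2$, and tends to $P_0$. By Proposition \ref{prop:left}, it also extends to all $\xi>0$ with $0<y<v^2$, and tends to $P_\infty$. For $\xi\neq0$ it solves a regular analytic system, so it is analytic on $\R$. Undoing \eqref{eq:change} gives the required solution $(U,S)$ of \eqref{eq:DS} with $S>0$.

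Since $D\neq0$ for $\xi\neq0$, the functions \eqref{eq:ansatz} solve \eqref{eq:radial} there, and by continuity also at $\xi=0$. At a point $\mathbf x\in\R^3$ with $|\mathbf x|=R$, the velocity field and the density are
\[
\frac{U}{r(T-t)}\,\mathbf x\qquad\mbox{and}\qquad\left(\frac{\sqrt\alpha}r\,(T-t)^{\frac1r-1}\,\zeta S\right)^{1/\alpha}.
\]
By Proposition \ref{prop:P0}, both are smooth at $\mathbf x=0$ as well, and the density is positive. As $r>1$, the density at the origin tends to infinity as $t\to T$. So does the speed on the shrinking sphere $\zeta=1$, where $U=-\frac a{1+a}\neq0$. \qed

\appendix

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{Analytic solutions at a singular point}

The following is a classical theorem of Briot and Bouquet \cite{BB}. We include a proof in order to cover the dependence on a parameter.

\begin{lemma}\label{lemma:BB}
Let $\Psi(z,s,a)$ be real analytic near $(0,0,a_0)$, with $\Psi(0,0,a)=0$ for all $a$. Suppose that $\nu=\p_s\Psi(0,0,a_0)$ is not a positive integer. Then there is an $\eps>0$ such that, for $a$ near $a_0$, the equation $z\p_zs=\Psi(z,s,a)$ has an analytic solution on $|z|<\eps$ with $s(0)=0$. This solution depends continuously on $a$.
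\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of real series $s=\sum_{n\geq1}s_nz^n$ with norm $\sum|s_n|$. The operator $(z\p_z-\nu)^{-1}$ divides $s_n$ by $n-\nu$, so it is bounded on $\mathcal A$. Consider the equation
\[
s=(z\p_z-\nu)^{-1}\big(\Psi(\eps z,s,a)-\nu s\big)\,.
\]
Its right-hand side is a smooth $\mathcal A$-valued function of $(s,\eps,a)$ near $(0,0,a_0)$. At that point it vanishes, and so does its derivative in $s$. The implicit function theorem gives a solution $s\in\mathcal A$, continuous in $(\eps,a)$. Fix a small $\eps>0$ and replace $z$ by $z/\eps$.
\end{proof}

\subsection{Explicit computations}

\begin{lemma}\label{lemma:bounds}
If $3\leq k\leq4$, then \eqref{eq:bounds1} and \eqref{eq:bounds2} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:tracedet}, $\sqrt{\lambda\mu}<2-\delta$. For $3\leq k\leq4$ it follows that
\[
\lambda+\mu=\frac{k+1}{\sqrt k}\sqrt{\lambda\mu}\leq\frac52\sqrt{\lambda\mu}<5-\frac52\delta\,,\qquad
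\lambda\leq d=\frac{k-2}{\sqrt k}\sqrt{\lambda\mu}<2\,,\qquad\lambda<\frac2{\sqrt3}<\frac65\,.
\]
Comparing the first bound with $\lambda+\mu>4-\delta+2a$ gives $a<\frac12$. We also have $\delta<\frac12$. Otherwise $\lambda\mu<\frac32$ and so $\lambda+\mu<3.1$, whereas $\lambda+\mu>4-\delta>5-\sqrt3>3.2$. Hence $5\lambda\geq\lambda+\mu>\frac72$. Finally $\frac1{10}<3\lambda-2\leq\kappa<3$. This proves \eqref{eq:bounds1}.

Since $a,\delta<\frac12$, we have $c=\frac{a\delta}{2-\delta}\leq\frac23a\delta$. In particular $c<\frac13$ and $\delta c<a$. Therefore
\[
F_1\geq2a+\tfrac23\delta\,,\qquad F_1\geq a+\delta\,,\qquad a^2<F_2\leq a\left(a+\tfrac43\delta\right).
\]
By \eqref{eq:m} and $\lambda>\frac7{10}$, we have $m>\frac32F_1\geq3a$. This gives $A<\frac13$, and $F_2>a^2$ gives $A^2<f$. Next,
\[
F_1^2-3F_2\geq\left(2a+\tfrac23\delta\right)^2-3a^2-4a\delta=\left(a-\tfrac23\delta\right)^2\geq0\,.
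\]
As $F_1/m=1-\frac\lambda2$, we conclude that $f\leq\frac1{12}(2-\lambda)^2<\frac{169}{1200}<\frac17$.

For the upper bound on $\omega$, note that $m\omega\leq2a+a\delta\leq F_1$. For the lower bound,
\[
\frac{m^2\omega}a=(2+\delta-a)m\geq\tfrac32(2+\delta-a)(a+\delta)\geq\tfrac32(2a+2\delta-a^2)\geq\tfrac94a+3\delta\geq\frac{2F_2}a\,,
\]
which is $\omega\geq2f$.
\end{proof}

\end{document}
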